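# Convex necessary and sufficient conditions for data-driven stabilization of polynomial systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, De Persis and Tesi gave sum of squares (SOS) conditions under which noisy data yield a global stabilizer for an unknown polynomial system. Their conditions, like the later SOS designs, are only sufficient. This note gives a convex SOS program that is also necessary. Suppose that the data have full rank and that only the degree of the dynamics is known. Then the program is feasible exactly when the noise bound lies below the largest level that any robust controller can tolerate, whether static, dynamic or switching. A solution provides a hysteresis feedback and a Lyapunov function. For arbitrary monomials and every noise level, we obtain an exact characterization by a sequence of convex programs. We also show that no strictly feasible convex design that returns a continuous state feedback can be exact.

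## I. Introduction

A finite set of noisy measurements is explained by many systems, and a controller computed from these measurements has to work for all of them. For linear systems, data-dependent linear matrix inequalities provide such a controller [2], and they can be made necessary and sufficient for quadratic stabilization [3], [4]. For polynomial systems the available programs are only sufficient. When one of them fails, the designer cannot tell whether the data or the method is at fault.

*Related work.* Our starting point is [1], where convexity is obtained by restricting the Lyapunov function to the form $\hat Z(x)^\top P^{-1}\hat Z(x)$ and imposing a matrix inequality. The resulting conservatism is analyzed in [6], and a state-dependent $P$ is allowed in [7]. General polynomial Lyapunov functions are admitted in [4], at the price of bilinear conditions. The designs in [5], [6] use density functions, which by themselves give convergence from almost all initial states. To our knowledge, none of these SOS programs has a converse theorem. One difficulty is that globally stable polynomial systems need not have polynomial Lyapunov functions [8], [9].

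Exact convex conditions are known for other problems. These include stability analysis of homogeneous vector fields [10] and stabilization of discrete-time switched linear systems [11]. For known discrete-time systems, [12] convexifies reach-avoid problems by replacing a maximum over the inputs with an average; see also [13].

We use a similar average, inside coupled inequalities of the Lyapunov–Metzler type [14]. Our converse argument draws on discriminating domains [15], patchy feedbacks [16], averaging over dilations [17] and homogeneity in the bi-limit [18].

*Contribution.* We give a convex SOS program whose solutions define globally stabilizing switching controllers (Theorem 1). The main result is its converse (Theorem 2). If the model contains all monomials up to a given degree, the program is feasible if and only if some controller solves the problem for a slightly larger noise bound. No Lyapunov function, convergence rate or input bound is assumed for that controller.

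Theorem 3 removes both the condition on the monomials and the noise margin, using one program for each dyadic shell of the state space. Proposition 1 shows that the same combination of convexity and exactness is impossible with continuous static feedback. As in [4], [6], [7], the data matrix is assumed to have full row rank.

*Organization.* Section II states the problem and Section III contains the results. Section IV treats an example that is beyond the reach of continuous state feedback, and Section V concludes.

*Notation.*

- $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the induced norm, and $\mathbb B$ the closed unit ball.
- $\mathbb A(a,b)$ is the shell described by $|x|^2-a^2\ge0$ and $b^2-|x|^2\ge0$.
- $\mathbb X\subset\mathbb R^n\times\mathbb R$ is the cylinder described by $\pm(1-|\theta|^2)\ge0$ and $s(1-s)\ge0$.
- For $K=\{g_1\ge0,\dots,g_l\ge0\}$, the set $\Sigma_K^k$ consists of the sums $\sigma_0+\sum_i g_i\sigma_i$ with $k\times k$ SOS matrices $\sigma_i$. We write $\Sigma_K=\Sigma_K^1$.

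## II. Problem Formulation

As in [1], the system is

$$
\dot x=AZ(x)+BW(x)u=S_{\rm true}\,\varphi(x,u),\qquad 
\varphi(x,u):=\begin{bmatrix}W(x)u\\ Z(x)\end{bmatrix},
$$

with $x\in\mathbb R^n$ and $u\in\mathbb R^m$. The matrix $S_{\rm true}=[B\ \ A]$ is unknown. The entries of $Z$ are known monomials with degrees between $d_0\ge1$ and $d_1$. The nonzero entries of $W$ are known monomials with degrees between $e_0\ge0$ and $e_1$.

An experiment provides $T$ samples of $\varphi(x,u)$ and of $\dot x$, which form the columns of $\overline W_0$ and $X_1$. They satisfy $X_1=S_{\rm true}\overline W_0+D_0$ with unknown noise $D_0$.

**Assumption 1.** $D_0D_0^\top\preceq R_DR_D^\top$ for a known matrix $R_D$.

**Assumption 2.** $G:=\overline W_0\overline W_0^\top\succ0$.

For $\gamma\ge0$, the systems consistent with the noise bound $R_DR_D^\top+\gamma I$ form the set

$$
\mathcal C_\gamma:=\{S:(X_1-S\overline W_0)(X_1-S\overline W_0)^\top\preceq R_DR_D^\top+\gamma I\}.
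$$

We write $\mathcal C:=\mathcal C_0$ and define

$$
\hat S:=X_1\overline W_0^\top G^{-1},\qquad 
Q:=R_DR_D^\top-(X_1-\hat S\overline W_0)(X_1-\hat S\overline W_0)^\top .
$$

Completing the square gives $Q\succeq0$ and $\mathcal C_\gamma=\{\hat S+(Q+\gamma I)^{1/2}\Delta G^{-1/2}:\|\Delta\|\le1\}$; see [4]. Hence

$$
h(\xi,\psi):=\min_{S\in\mathcal C}\xi^\top S\psi=\xi^\top\hat S\psi-|Q^{1/2}\xi|\,|G^{-1/2}\psi| .\tag{1}
$$

The function $h$ is continuous. It is concave and positively homogeneous in each argument separately.

Because we want necessary conditions, we admit a wide class of controllers. Consider an inclusion $\dot x\in F(x,u)$, where $F$ is continuous with nonempty compact convex values. At decision times $0=t_0<t_1<\cdots$, a *controller* selects a feedback

$$
u=k(x,z),\qquad \dot z=\ell(x,z),\tag{2}
$$

and an initial value of $z$. The maps $k,\ell$ are continuous for $x\ne0$, and $z$ has any finite dimension. The selection may depend on the entire past. The next decision time $t_{i+1}\in(t_i,\infty]$ is determined causally along each solution. This class contains continuous static, time-varying and dynamic feedback, as well as sample-and-hold and hysteresis feedback.

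Closed-loop solutions are taken in $x\neq0$, on intervals $[0,t^*)$ with finitely many decisions in each compact subinterval. A state that reaches the origin is kept there by $u=0$.

**Definition 1.** A controller *stabilizes* $\dot x\in F(x,u)$ if

1. every maximal solution tends to $0$ as $t\to t^*$, and
2. for every $\epsilon>0$, all solutions with $|x(0)|$ small enough remain in $|x|<\epsilon$.

The data are *informative at level $\gamma$* if some controller stabilizes $\dot x\in\mathcal C_\gamma\varphi(x,u)$. They are *informative* if this holds for $\gamma=0$.

A controller that stabilizes an inclusion also stabilizes every smaller one. The inclusion lets $S$ vary in time, which is the robustness that a common Lyapunov function provides. In particular, the data are informative whenever a continuous feedback admits a radially unbounded strict Lyapunov function common to all $S\in\mathcal C$. This is the property certified in [1, Thm. 2] and [4].

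The problem is to characterize informativity by convex conditions whose solutions provide a controller.

## III. Exact conditions for stabilization with noisy data

We begin by expressing strict inequalities on $h$ in SOS form. We use the following theorem of Scherer and Hol [20]. If $c-|y|^2\in\Sigma_K$ for some constant $c$, where $y$ collects all the variables, then every symmetric $k\times k$ matrix polynomial that is positive definite on $K$ belongs to $\Sigma^k_K$. The hypothesis is clear for shells. It holds for $\mathbb X$ because

$$2-|\theta|^2-s^2=(1-|\theta|^2)+(1-s)^2+2s(1-s).$$

Define

$$
\Theta(\xi,\psi,c,\lambda):=\begin{bmatrix}\xi^\top\hat S\psi-c-\lambda\,\psi^\top G^{-1}\psi&\xi^\top Q^{1/2}\\ Q^{1/2}\xi&4\lambda I_n\end{bmatrix}.
$$

This matrix is linear in $(\xi,c,\lambda)$. The scalar $\lambda$ plays the role of the Petersen multiplier in [4].

**Lemma 1.** *Let $K$ be $\mathbb X$ or a shell, and let $\xi,\psi,c$ be polynomial. Then $h(\xi,\psi)>c$ on $K$ if and only if there is a polynomial $\lambda$ with $\Theta(\xi,\psi,c,\lambda)\succ0$ on $K$. In that case $\kappa\Theta-I\in\Sigma_K^{n+1}$ for all large $\kappa$.*

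*Proof.* Put $a=|G^{-1/2}\psi|$ and $b=|Q^{1/2}\xi|$. By a Schur complement, $\Theta\succ0$ means that $\lambda>0$ and

$$\xi^\top\hat S\psi-c>\lambda a^2+b^2/(4\lambda).$$

The right side is at least $ab$, so (1) gives $h>c$.

Conversely, the choice $\lambda=(b+\eta)/(2a+2\eta)$ makes the right side at most $(a+\eta)(b+\eta)$. By compactness, the inequality holds on $K$ for small $\eta>0$. It persists when this continuous $\lambda$ is replaced by a close polynomial approximation. The last claim follows from [20]. ∎

From now on, fix a dense sequence $v_1,v_2,\dots$ in $\mathbb R^m$ and weights $w_j>0$ with $\sum_jw_j\le1$. These choices do not depend on the data. For a finite family of functions $p_j$, write $\bar p:=\sum_jw_jp_j$.

### A. A convex design

For $x\ne0$ let

$$
r=|x|,\quad \theta=\frac xr,\quad s=\frac r{1+r},\quad \zeta=r^{d_0}(1+r)^{d_1-d_0},\quad \omega=r^{e_0}(1+r)^{e_1-e_0}.
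$$

A monomial $z$ of degree $k$ in $Z$ satisfies $z(x)/\zeta=z(\theta)s^{k-d_0}(1-s)^{d_1-k}$, and similarly for $W/\omega$. Therefore

$$
\varphi(x,\zeta v/\omega)=\zeta\,\psi(\theta,s,v)
$$

for a known polynomial vector $\psi$ that is affine in $v$. Put $\psi_j:=\psi(\cdot,\cdot,v_j)$.

To each feedback $u=\zeta v_j/\omega$ we attach a function $\rho_j(x)=r^{-\alpha}p_j(\theta,s)$, where $\alpha>0$. Its gradient is $r^{-\alpha-1}\xi_j$, with

$$
\xi_j:=(I-\theta\theta^\top)\nabla_\theta p_j+\big(s(1-s)\,\partial_sp_j-\alpha p_j\big)\theta .
$$

Given $M$ and $\alpha$, the design program asks for polynomials $p_j,\lambda_j$ in $(\theta,s)$ such that

$$
\begin{aligned}
&\bar p-1\in\Sigma_{\mathbb X},\\
&\Theta\big(\xi_j,\psi_j,p_j-\tfrac12\bar p,\lambda_j\big)-I\in\Sigma^{n+1}_{\mathbb X},\qquad j=1,\dots,M.
\end{aligned}\tag{3}
$$

All unknowns enter linearly. For fixed degrees, (3) is a semidefinite program whose size does not depend on $T$. We call it feasible if it has a solution of some degree.

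By Lemma 1 and a common scaling of the unknowns, (3) is feasible if and only if there are polynomials $p_j$ with

$$
\bar p>0,\qquad h(\xi_j,\psi_j)>p_j-\tfrac12\bar p\qquad\text{on }\mathbb X,\quad j=1,\dots,M.\tag{4}
$$

The controller is the following hysteresis rule:

> **(H)** Choose an index $j$ that maximizes $\rho_j(x)$. Apply $u=\zeta v_j/\omega$ until $\rho_j(x)=\frac34\max_i\rho_i(x)$, and then choose again.

We show that it also tolerates small unmodelled terms, in the sense that it stabilizes

$$
\dot x\in\mathcal C\varphi(x,u)+\varepsilon(\zeta+\omega|u|)\,\mathbb B .\tag{5}
$$

**Theorem 1.** *Let Assumptions 1 and 2 hold, and let $p_1,\dots,p_M$ satisfy (3), or just (4). Then (H) stabilizes (5) for some $\varepsilon>0$. Maximal solutions exist for all $t\ge0$ and satisfy*

$$
|x(t)|\le P^{1/\alpha}\,|x(0)|\,e^{-\tau(t)/(3\alpha)},\qquad \tau(t):=\int_0^t\frac{\zeta}{r}\,dt',\tag{6}
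$$

*where $P=\max_{j,\mathbb X}p_j/\min_{\mathbb X}\bar p$. If $d_0=1$, the origin is globally exponentially stable.*

*Proof.* By compactness there is $\varepsilon>0$ such that, on $\mathbb X$ and for all $j$,

$$h(\xi_j,\psi_j)-\varepsilon(1+|v_j|)|\xi_j|\ge p_j-\tfrac12\bar p.$$

While mode $j$ is active, $0<\bar\rho\le\max_i\rho_i\le\frac43\rho_j$. Solutions of (5) then satisfy, almost everywhere,

$$
\dot\rho_j\ge\dot\tau\,(\rho_j-\tfrac12\bar\rho)\ge\tfrac13\dot\tau\,\rho_j .
$$

At a switch, the value of the active function is multiplied by $4/3$. So its value at time $t$ is at least $\bar\rho(x(0))e^{\tau(t)/3}$, which gives (6).

Thus $x$ is bounded, and $|\dot x|\le C\zeta\le C'|x|$ because $d_0\ge1$. On a bounded time interval, $x$ therefore stays in a compact subset of $\mathbb R^n\setminus\{0\}$. The $\rho_i$ are bounded there, so only finitely many switches occur. Hence $t^*=\infty$.

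Suppose that $\tau$ were bounded. Since $|\frac d{dt}\log r|\le C\dot\tau$, the radius $r$ would stay away from zero. Then $\dot\tau$ would have a positive lower bound, which is a contradiction. So $\tau\to\infty$, and (6) gives both properties in Definition 1. If $d_0=1$, then $\tau(t)\ge t$. ∎

The closed loop thus has the Lyapunov function $V(x,j)=\rho_j(x)^{-1/\alpha}$. Density of the $v_j$ was not used, so Theorem 1 holds for any finite list of inputs with positive weights of sum at most one.

### B. Necessity of the design conditions

The converse rests on a lemma that builds certificates from an arbitrary controller.

Let $0\in\mathcal T\subset\mathcal O\subset\mathbb R^n$, with $\mathcal T$ and $\mathcal O$ open. A controller *steers $x_0$ to $\mathcal T$ within $\mathcal O$* if every maximal solution from $x_0$ has a time $t$ with $x(t)\in\mathcal T$ and $x([0,t])\subset\mathcal O$.

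Let $J$ be $\{1,\dots,M\}$ or the set of all positive integers. For $j\in J$, let $H_j(x,\xi)$ be continuous for $x\ne0$, and concave and positively homogeneous in $\xi$. For a family $b=(b_j)_{j\in J}$ of $C^1$ functions, finitely many of them nonzero, define

$$
\mathcal Lb:=\min\Big\{\bar b,\ \min_{j\in J}\big[H_j(x,\nabla b_j)-b_j+\tfrac12\bar b\big]\Big\}.
$$

Only finitely many distinct functions occur in this minimum, so $\mathcal Lb$ is continuous. Moreover,

$$
\mathcal L(\kappa b+b')\ge\kappa\,\mathcal Lb+\mathcal Lb'\qquad(\kappa\ge0).\tag{7}
$$

Call $b$ *admissible* if the $b_j$ are nonnegative, have compact support in $\mathcal O\setminus\{0\}$, and satisfy $\mathcal Lb\ge0$ outside $\mathcal T$.

We need the viability theorem [21, Ch. 4] in its local form, which follows from the global one by a cutoff. Let $E$ be relatively closed in an open set $\Omega$. Let $\Gamma$ be a continuous set-valued map on $\Omega$ with nonempty compact convex values. A unit vector $\nu$ is an *exterior normal* at $y\in E$ if, for some $\varrho>0$, the open ball with center $y+\varrho\nu$ and radius $\varrho$ misses $E$. Suppose that $\min_{f\in\Gamma(y)}\nu^\top f\le0$ for all such pairs $(y,\nu)$. Then from each point of $E$ there starts a solution of $\dot y\in\Gamma(y)$ that stays in $E$ and cannot be extended in $\Omega$.

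**Lemma 2.** *Suppose that, for all $x\in\mathcal O\setminus\mathcal T$, all $u$ and all unit vectors $\nu$,*

$$
\min_{f\in F(x,u)}\nu^\top f>0\quad\Longrightarrow\quad H_j(x,\nu)>0\ \text{ for some }j\in J.\tag{8}
$$

*Let $K\subset\mathcal O\setminus\mathcal T$ be compact. If each point of $K$ can be steered to $\mathcal T$ within $\mathcal O$ for $\dot x\in F(x,u)$, then there is an admissible $b$ with $\mathcal Lb\ge1$ on $K$.*

*Proof.* Let $\mathcal G\subset\mathcal O$ be the union of $\mathcal T$ and of the sets $\{\mathcal Lb>0\}$ over all admissible $b$. This set is open. By (7) and a finite covering, every compact subset of $\mathcal G\setminus\mathcal T$ has an admissible $b$ with $\mathcal Lb\ge1$ on it. It therefore suffices to show that no point of $E:=\mathcal O\setminus\mathcal G$ can be steered.

*Step 1: $H_j(x^*,\nu)\le0$ for every $j$ and every exterior normal $\nu$ at a point $x^*\in E$.*

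Suppose that $c:=H_j(x^*,\nu)>0$, and write $y=x-x^*$. For small $\varrho$, the exterior ball $D=\{|y|^2<2\varrho\,\nu^\top y\}$ lies in $\mathcal G\setminus\{0\}$. Put

$$
g=\eta+\nu^\top y-|y|^2/\varrho,\qquad \chi=\max\{g,0\}^2,\qquad 0<\eta\le c/2 .
$$

The gradient of $g$ does not depend on $\eta$ and equals $\nu$ at $x^*$. Choose an open ball $U\subset\mathcal O\setminus\{0\}$ around $x^*$ on which $|y|\le c/2$ and $2H_j(x,\nabla g)\ge c$. On $U$ we have $g\le c$, and so

$$H_j(x,\nabla\chi)\ge c\max\{g,0\}\ge\chi .$$

A point outside $D$ with $g\ge0$ satisfies $|y|^2\le2\varrho\eta$. Hence, for small $\eta$, the compact set $\{g\ge0\}$ lies in $D\cup U$.

Let $b'$ be the family with $b'_j=\chi$ and all other members zero. Then $\mathcal Lb'\ge w_j\chi/2$ on $U$, and $\mathcal Lb'=0$ where $g<0$. Outside $\mathcal T$, the function $\mathcal Lb'$ can thus be negative only on

$$K':=\{g\ge0\}\setminus(U\cup\mathcal T),$$

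which is a compact subset of $\mathcal G\setminus\mathcal T$. Take an admissible $b$ with $\mathcal Lb\ge1$ on $K'$. By (7), the family $\kappa b+b'$ is admissible for large $\kappa$, and $\mathcal L(\kappa b+b')(x^*)>0$. This contradicts $x^*\notin\mathcal G$.

*Step 2: the uncertainty can keep the state in $E$.*

By Step 1 and (8), $\min_{f\in F(x^*,u)}\nu^\top f\le0$ for every exterior normal and every input $u$. Fix a feedback (2). The exterior normals of $\{(x,z):x\in E\}$ have the form $(\nu,0)$, with $\nu$ an exterior normal of $E$. The viability theorem therefore applies to the closed loop on $\{(x,z):x\in\mathcal O\setminus\{0\}\}$.

Now take any controller and any $x_0\in E$. Follow a solution given by the viability theorem until the next decision time, if there is one, and repeat. This produces a closed-loop solution that stays in $E$ and has no extension within $\mathcal O$. Any maximal extension of it either never meets $\mathcal T$ or leaves $\mathcal O$ first. So the controller does not steer $x_0$. ∎

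To relate (5) to the noise bound, we use a condition on the monomials.

**Assumption 3.** For all $i$ and $l$, the vector $Z(x)$ contains $x_i^{d_0}$ and $x_i^{d_1}$, and the vector $W(x)u$ contains $x_i^{e_0}u_l$ and $x_i^{e_1}u_l$.

This holds when only degree bounds are known, so that all monomials are included. The case $W=I$ corresponds to $e_0=e_1=0$.

**Theorem 2.** *Under Assumptions 1 and 2, the following are equivalent.*

*(a) Program (3) is feasible for some $M$ and $\alpha>0$.*

*(b) There are $M_0$ and $\alpha_0$ such that (3) is feasible for all $M\ge M_0$ and $\alpha\ge\alpha_0$.*

*(c) For some $\varepsilon>0$, some controller stabilizes (5).*

*They imply the next statement, and under Assumption 3 they are equivalent to it.*

*(d) The data are informative at some level $\gamma>0$.*

*Proof.* Clearly (b) implies (a), and (a) implies (c) by Theorem 1.

To compare (c) and (d), put $c_\gamma=\sqrt{\|Q\|+\gamma}-\sqrt{\|Q\|}$. Comparing support functions by means of (1) gives

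$$
\mathcal C\varphi+c_\gamma|G^{-1/2}\varphi|\,\mathbb B\ \subset\ \mathcal C_\gamma\varphi\ \subset\ \mathcal C\varphi+\sqrt\gamma\,|G^{-1/2}\varphi|\,\mathbb B .
$$

The ratio $|\varphi(x,u)|/(\zeta+\omega|u|)$ is bounded above, so (c) implies (d). Under Assumption 3 it is also bounded away from zero, so (d) implies (c).

It remains to prove that (c) implies (b).

*Step 1: finitely many inputs suffice.* Choose $\Lambda>0$ such that, for all $S\in\mathcal C$ and $(\theta,s)\in\mathbb X$, the map $v\mapsto S\psi(\theta,s,v)$ is $\Lambda$-Lipschitz and has norm at most $\Lambda$ at $v=0$. Put $R=1+\Lambda/\varepsilon$. Choose $M_0$ so that every $v$ with $|v|\le R$ is within $\varepsilon/(2\Lambda)$ of some $v_j$ with $j\in J:=\{1,\dots,M_0\}$.

Let $F$ be the right side of (5), and write $u=\zeta v/\omega$. The premise of (8) then reads

$$h(\nu,\psi(\theta,s,v))>\varepsilon(1+|v|).$$

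If $|v|>R$, concavity along the segment from $0$ to $v$ gives

$$h\big(\nu,\psi(\theta,s,Rv/|v|)\big)>\varepsilon R-\Lambda=\varepsilon .$$

In every case, then, $h>\varepsilon$ at some input of norm at most $R$. Rounding that input shows that the premise of (8) implies

$$
h(\nu,\psi_j(\theta,s))>\varepsilon/2\quad\text{for some }j\in J.\tag{9}
$$

*Step 2: certificates at finitely many scales.* For $\sigma\in\{0,1\}$, define

$$
H_j(x,\xi)=r\,h(\xi,\psi_j(\theta,s)),\qquad 
H_j^\sigma(x,\xi)=r\big[h(\xi,\psi_j(\theta,\sigma))-\tfrac\varepsilon4|\xi|\big].
$$

Let $\mathcal L$ and $\mathcal L^\sigma$ be the corresponding operators. The latter commute with dilations:

$$
\mathcal L^\sigma[b(c\,\cdot)](x)=(\mathcal L^\sigma b)(cx)\qquad(c>0).\tag{10}
$$

By uniform continuity of $\psi_j$, there are $R_0,R_1>0$ such that

$$
H_j-\tfrac\varepsilon2r|\xi|\le H_j^\sigma\le H_j\tag{11}
$$

holds for $\sigma=0$ when $r<R_0$, and for $\sigma=1$ when $r\ge R_1$. By (9), condition (8) holds for $H_j$ everywhere, and for $H^\sigma_j$ in the respective region.

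By the second property in Definition 1, there is $\mu_0>0$ such that solutions starting in $|x|\le4\mu_0$ remain in $|x|<R_0$. Put $\mu_i=2^i\mu_0$, and choose $L\ge1$ with $\mu_L\ge2R_1$. For $i=0,\dots,L$, apply Lemma 2 with $K=\mathbb A(\mu_i,4\mu_i)$ and $\mathcal T=\{|x|<\mu_i/2\}$, using

- $H_j^0$ and $\mathcal O=\{|x|<R_0\}$ for $i=0$;
- $H_j$ and $\mathcal O=\mathbb R^n$ for $0<i<L$;
- $H_j^1$ and $\mathcal O=\mathbb R^n$ for $i=L$.

Call the resulting families $b^{(0)},\dots,b^{(L)}$.

*Step 3: certificates at all scales.* For $\mu>0$ set

$$
b^\mu(x)=\begin{cases}b^{(0)}(\mu_0x/\mu),&\mu<\mu_0,\\ b^{(i)}(x),&\mu_i\le\mu<\mu_{i+1},\ \ 0\le i<L,\\ b^{(L)}(\mu_Lx/\mu),&\mu\ge\mu_L.\end{cases}
$$

The functions $b^\mu_j$ and $r\nabla b_j^\mu$ are bounded uniformly in $\mu$ and $x$. Hence there is a constant $\kappa>1$, independent of $\mu$, such that $b^\mu$ is supported in $\mathbb A(\mu/\kappa,\kappa\mu)$ and $\mathcal Lb^\mu\ge-\kappa$ everywhere. By Step 2, (10) and (11),

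$$
\mathcal Lb^\mu\ge0\ \text{ for }r\ge\mu/2,\qquad \mathcal Lb^\mu\ge1\ \text{ for }\mu\le r\le2\mu .
$$

*Step 4: superposition.* Define

$$\rho_j(x)=\int_0^\infty\mu^{-\alpha-1}b_j^\mu(x)\,d\mu .$$

Only $\mu\in[r/\kappa,\kappa r]$ contributes, so $\rho_j$ is $C^1$ for $x\ne0$. The value $\mathcal Lb(x)$ is a concave, positively homogeneous function of $(b_j(x),\nabla b_j(x))_{j\in J}$. Jensen's inequality therefore gives

$$
\mathcal L\rho(x)\ge\int_{r/2}^{r}\mu^{-\alpha-1}d\mu-\kappa\int_{2r}^\infty\mu^{-\alpha-1}d\mu=\frac{2^\alpha-1-\kappa2^{-\alpha}}{\alpha}\,r^{-\alpha}.\tag{12}
$$

The constant $\kappa$ does not depend on $\alpha$. So the coefficient in (12) is positive for all $\alpha\ge\alpha_0$, with a suitable $\alpha_0$.

*Step 5: passage to polynomials.* For $r<\mu_0/\kappa$, only dilates of $b^{(0)}$ contribute to $\rho_j$. For $r>\kappa\mu_L$, only dilates of $b^{(L)}$ do. In both regions, the substitution $\mu=r\mu'$ shows that $p_j:=r^\alpha\rho_j$ depends on $\theta$ alone. Thus $p_j(\theta,s)$ extends to a $C^1$ function on a neighborhood of the compact cylinder $\mathbb X$.

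By (12), these functions satisfy (4) with a uniform margin for $0<s<1$, and by continuity on all of $\mathbb X$. Sufficiently close polynomial approximations in the $C^1$ norm still satisfy (4). So (3) is feasible for $M=M_0$.

For $M>M_0$, put $p_j=0$ for $j>M_0$. The additional inequalities in (4) then reduce to $\bar p>0$. ∎

Applying Theorem 2 with $Q+\gamma I$ in place of $Q$ identifies the noise threshold.

**Corollary 1.** *Let Assumptions 1–3 hold. Let $\gamma^*$ be the supremum of the levels at which the data are informative, with $\gamma^*=0$ if there is none. For $\gamma\ge0$, program (3) written for $\mathcal C_\gamma$ is feasible for some $M$ and $\alpha$ if and only if $\gamma<\gamma^*$.*

**Remark 1** *(Comparison with earlier designs).* Suppose that [1, Thm. 2] or [4] certifies global asymptotic stability at a level $\gamma$. Under Assumptions 1–3, program (3) is then feasible at every lower level. Section IV shows that (3) can be feasible when those designs fail even for noise-free data. If $d_0=1$, Theorems 1 and 2 also show that informativity at a positive level implies global exponential stabilizability.

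### C. Data-driven stabilization without assumptions on the monomials

Corollary 1 needs Assumption 3, and it does not decide informativity at the level $\gamma^*$ itself. Both restrictions disappear if shells are treated one at a time.

For $0<r_1<r_2<r_3$, let $\Pi(r_1,r_2,r_3)$ be the following convex program in polynomials $\rho_j(x),\lambda_j(x)$, $j=1,\dots,M$:

$$
\begin{aligned}
&\bar\rho-1\in\Sigma_{\mathbb A(r_1,r_2)},\qquad -\rho_j\in\Sigma_{\mathbb A(r_3,r_3)},\\
&\Theta\big(\nabla\rho_j,\varphi(x,v_j),\rho_j-\tfrac12\bar\rho,\lambda_j\big)-I\in\Sigma^{n+1}_{\mathbb A(r_1,r_3)} .
\end{aligned}
$$

We call it feasible if it has a solution for some $M$.

**Theorem 3.** *Let Assumptions 1 and 2 hold.*

*(i) $\Pi(r_1,r_2,r_3)$ is feasible if and only if, for $\dot x\in\mathcal C\varphi(x,u)$, every point of $\mathbb A(r_1,r_2)$ can be steered to $\{|x|<r_1\}$ within $\{|x|<r_3\}$.*

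*(ii) The data are informative if and only if there are numbers $c_k>2^k$, $k\in\mathbb Z$, with $c_k\to0$ as $k\to-\infty$, such that every $\Pi(2^{k-1},2^k,c_k)$ is feasible.*

*Proof.* (i) Given a solution, use (H) with the inputs $u=v_j$. The active function starts at a value of at least $1$. As in Theorem 1, while $x\in\mathbb A(r_1,r_3)$ it satisfies $\dot\rho_j\ge\rho_j/3$ and gains a factor $4/3$ at each switch. Since it stays positive, the state cannot reach $|x|=r_3$. Since it is bounded on the shell, the state enters $|x|<r_1$ in finite time, after finitely many switches.

Conversely, apply Lemma 2 with $H_j(x,\xi)=h(\xi,\varphi(x,v_j))$ and with $J$ the set of all positive integers. Condition (8) holds by continuity, because the $v_j$ are dense. We obtain an admissible $b$ with $\mathcal Lb\ge1$ on $\mathbb A(r_1,r_2)$. Choose $M$ so that $b_j=0$ for $j>M$, and put $\rho_j=b_j-\frac12$ for $j\le M$. Then

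- $\bar\rho\ge\frac12$ on $\mathbb A(r_1,r_2)$;
- $\rho_j=-\frac12$ on $|x|=r_3$;
- $H_j(x,\nabla\rho_j)-\rho_j+\frac12\bar\rho\ge\frac14$ on $\mathbb A(r_1,r_3)$.

These signs persist under polynomial approximation in the $C^1$ norm. Lemma 1, the theorem of [20] and a common scaling then give a solution of $\Pi$.

(ii) Suppose that the programs are feasible and that $2^{k-1}<|x(0)|\le2^k$. Apply the $k$-th controller until $|x|=2^{k-1}$, then the $(k-1)$-th, and so on. Every stage ends, and $|x|<c_i$ during stage $i$. Since $c_i\to0$ as $i\to-\infty$, both properties in Definition 1 hold.

Conversely, suppose that the data are informative. For each $k$, repeat the argument in (i) with $\mathcal O=\mathbb R^n$. The family $b$ has compact support, so $\Pi(2^{k-1},2^k,c)$ is feasible for large $c$. Let $c_k^*\ge2^k$ be the infimum of the feasible values of $c$. By (i) and the second property in Definition 1, $c_k^*\to0$ as $k\to-\infty$. It remains to choose a feasible $c_k\le2c_k^*$. ∎

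**Remark 2** *(The Van der Pol example of [1]).* In that example $Z$ contains all monomials of degrees one to three, and $D_0D_0^\top\prec R_DR_D^\top$ as soon as $X_1$ has full row rank. Then $S_{\rm true}$ is interior to $\mathcal C$. For small $\epsilon>0$, the set $\mathcal C$ therefore contains a system with $\dot x_1=x_2+\epsilon x_1|x|^2$.

On $x_1\ge\epsilon^{-1/2}$, this system has $\dot x_1\ge x_2+|x|>0$ for every input. Such data are not informative, so the numerical solutions reported in [1] cannot be exact certificates of global asymptotic stability for all consistent systems. Theorem 3(i) is the appropriate test in this situation.

### D. An obstruction for continuous feedback

One may ask for a convex design that returns a continuous state feedback whenever a robustly stabilizing one exists. Consider the systems

$$
\dot x_1=x_2^2\big(\beta x_2-(1-\beta^2)x_1\big),\qquad \dot x_2=u,\qquad \beta\in[-1,1].\tag{13}
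$$

Let $Z$ consist of the four cubic monomials and let $W=1$, so that Assumption 3 holds. Denote the coefficient matrix of (13) by $S_\beta$. Fix samples satisfying Assumption 2, and take $X_1=S_\beta\overline W_0$ and $R_DR_D^\top=\eta I$.

A *continuous convex design* for these data consists of convex sets $\mathcal F_\beta\subset\mathbb R^l$ and a jointly continuous map $k(\beta,y,x)$, defined for $y\in\mathcal F_\beta$, with two properties:

- the set $\{\beta:y\in\mathcal F_\beta\}$ is open in $[-1,1]$ for each $y$;
- the feedback $u=k(\beta,y,x)$ stabilizes (13) whenever $y\in\mathcal F_\beta$.

The first property holds for strict linear matrix inequalities whose coefficients depend continuously on the data.

**Proposition 1.** *For small $\eta>0$ and every $\beta$, a polynomial feedback with a common quadratic Lyapunov function stabilizes all systems in $\mathcal C_\eta$. In particular, (3) is feasible for every $\beta$. However, every continuous convex design has $\mathcal F_\beta=\emptyset$ for some $\beta$.*

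The sign argument in the proof adapts an example of Prieur and Praly presented in [19].

*Proof.* For $\beta\ge0$, put $z=x_1+x_2$, $V=x_1^2+z^2$ and $u=-\kappa|x|^2z$. Then

$$\tfrac12\dot V=(x_1+z)\dot x_1-\kappa|x|^2z^2 .$$

On $z=0$, this equals $-(1+\beta-\beta^2)x_1^4\le-x_1^4$. By compactness, for large $\kappa$ we have $\dot V<0$ on the unit circle, uniformly in $\beta\in[0,1]$ and in $S$ near $S_\beta$. Homogeneity extends this to all $x\ne0$. The case $\beta\le0$ follows by changing the signs of $x_2$, $u$ and $\beta$. This proves the first claim, and Theorem 2 gives the second.

Now suppose that every $\mathcal F_\beta$ is nonempty. Finitely many of the open sets $\{\beta:y_i\in\mathcal F_\beta\}$ cover $[-1,1]$. Convexity and a partition of unity give a continuous selection $y(\beta)\in\mathcal F_\beta$, and thus a continuous family of stabilizers $k_\beta$.

For $x_1>0$ we have $k_\beta(x_1,0)\ne0$, since otherwise $(x_1,0)$ would be an equilibrium. By connectedness, the sign of $k_\beta(x_1,0)$ is the same for all $\beta$ and all $x_1>0$.

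If the sign is positive, take $\beta=1$, so that $\dot x_1=x_2^3$. A solution from $(1,1)$ cannot leave $\{x_1\ge1,\ x_2>0\}$. If the sign is negative, take $\beta=-1$. A solution from $(1,-1)$ cannot leave $\{x_1\ge1,\ x_2<0\}$. Both cases contradict stabilization. ∎

The same obstruction applies to any hierarchy of such designs in which feasibility is preserved from one level to the next. If every $\beta$ were solved at some level, compactness would give one level that solves all of them.

## IV. Example

Consider Artstein's system [22],

$$
\dot x_1=(x_1^2-x_2^2)u,\qquad \dot x_2=2x_1x_2u .
$$

The circle $|x|^2=2x_2$ is invariant for every input. A continuous stabilizing state feedback could not vanish on this circle away from the origin, so it would have constant sign there. Some solutions starting arbitrarily near the origin would then pass through $(0,2)$. Hence no such feedback exists, and the Lyapunov-based designs of [1], [4], [7] fail at every noise level.

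Take $Z(x)=W(x)=[x_1^2\ \ x_1x_2\ \ x_2^2]^\top$, so that $\zeta=\omega=r^2$. Sample each of the states $(1,0)$, $(0,1)$ and $(1,1)$ with both inputs $u=\pm1$. The noise is arbitrary subject to $\|D_0\|\le0.06$. The smallest singular value of $\overline W_0$ is $\sqrt3-1$, so every $S\in\mathcal C$ satisfies

$$\|S-S_{\rm true}\|\le\frac{0.12}{\sqrt3-1}<\frac1{4\sqrt2}.$$

Condition (4) can be verified by hand. Choose

$$M=2,\quad v_1=1,\quad v_2=-1,\quad w_1=w_2=\tfrac12,\quad \alpha=1,\quad p_j=1-v_j\theta_1.$$

Then $\bar p=1$. With $e=(1,0)^\top$, we have on $\mathbb X$

$$
\xi_j=-v_j(e-\theta_1\theta)-p_j\theta,\qquad S_{\rm true}\psi_j=v_j(2\theta_1\theta-e).
$$

It follows that $\xi_j^\top S_{\rm true}\psi_j=p_j$, that $|\xi_j|^2=2p_j\le4$, and that $|\psi_j|^2\le2$. Therefore $h(\xi_j,\psi_j)>p_j-\frac12$, which is (4).

The resulting controller starts with $u=\pm1$ chosen so that $ux_1\le0$. It reverses the sign of $u$ whenever $ux_1=|x|/7$. By Theorem 1, it globally stabilizes every system consistent with the six samples, with $|x(t)|\le2|x(0)|$.

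## V. Conclusion

With hysteresis feedback, data-driven global stabilization of polynomial systems admits conditions that are both convex and exact. When only degree bounds are known, a single SOS program reaches the optimal noise threshold. For arbitrary monomials, a sequence of programs characterizes informativity with no margin.

Three questions remain open. We have no explicit bounds on $\alpha$ or on the degrees of the certificates. We do not know whether a single finite program can reach the threshold when Assumption 3 fails. Finally, rank-deficient data are not covered.
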